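\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage{enumitem}
\usepackage{mathrsfs}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\UU}{{\mathfrak U}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\pleq}{\mathrel{(\leq)}}
\newcommand{\pgeq}{\mathrel{(\geq)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theorembodyfont{\upshape}
\newtheorem{defn}[thm]{Definition}
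\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\title{Stable Sheaves and Stable Graded Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Behrend,
Ciocan-Fontanine, Hwang and Rose that, in a bounded family, a sheaf is
(semi)-stable exactly when its truncated module of sections is
GIT-(semi)-stable. We do this by clearing denominators in torsion-free
modules over a polynomial ring. One lemma takes the place of both the
Le~Potier--Simpson estimate and Grothendieck's boundedness lemma. The
proof works in every characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A construction of moduli of sheaves by Geometric Invariant Theory (GIT)
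has to compare two notions of stability. One is asymptotic, and
concerns the Hilbert polynomials of subsheaves. The other concerns
subspaces of finitely many spaces of sections. For a single subsheaf
the comparison is easy. The difficulty is to choose the degrees once
and for all, because the subsheaves of even one sheaf need not form a
bounded family.

Let $Y$ be a projective scheme with a very ample sheaf $\OO(1)$, and
put $A=\bigoplus_{i\geq0}\Gamma\big(Y,\OO(i)\big)$. Behrend,
Ciocan-Fontanine, Hwang and Rose~\cite{BCHR} construct the derived
moduli space of stable sheaves on $Y$ by replacing a sheaf $\F$ with the
finite-dimensional graded $A$-module
$$\Gamma_{[p,q]}\F=\bigoplus_{t=p}^q\Gamma\big(Y,\F(t)\big)\,.$$
Such modules are quiver representations, so they have a notion of
GIT-stability, which we recall in Section~\ref{stability}. The main
theorem of~\cite{BCHR} (Theorem~3.7 there) is the following.

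\paragraph{Theorem} Let $\UU$ be a bounded family of coherent sheaves
on $Y$ with Hilbert polynomial $\alpha(t)$. Then, for $q\gg p\gg0$, a
member $\F$ of $\UU$ is (semi)-stable if and only if $\Gamma_{[p,q]}\F$
is GIT-(semi)-stable.

\bigskip

The proof in~\cite{BCHR} takes one implication from Grothendieck's
lemma (\cite{Groth}, or \cite{HL}, Lemma~1.7.9), and the other from
Theorem~5.10 of \'Alvarez-C\'onsul and King~\cite{AK}. The latter rests
on the Le~Potier--Simpson estimate~\cite{simpson} for the number of
sections of a sheaf in terms of its maximal slope. The standard proof of
this estimate uses Harder--Narasimhan filtrations and the
Grauert--M\"ulich restriction theorem (\cite{HL}, Section~3.3); in
positive characteristic the estimate is due to Langer~\cite{langer}.
The later comparison theorem of Greb, Ross and Toma~\cite{GRT} follows
the same route.

The purpose of this paper is to prove the theorem directly. We use no
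slopes, Harder--Narasimhan filtrations, restriction theorems or Quot
schemes. We quote only generic freeness, the basic properties of
Castelnuovo--Mumford regularity, and King's criterion, which translates
GIT-stability into an inequality.

The idea is as follows. By Noether normalization, the sections of $\F$
form a module over a polynomial ring $R$, and since $\UU$ is bounded
this module has a fixed number $n$ of generators. Let $Q$ be a
torsion-free quotient of rank $s$. Express the $n$ generators of $Q$
in terms of $s$ independent ones, and let $f$ be the least common
denominator of the coefficients. Then
$$fQ\subset R^s\qquad\text{and}\qquad R/(f)\hookrightarrow(Q/R^s)^n\,.$$
If the degree of $f$ is small, the first inclusion leaves only finitely
many possible Hilbert functions for $Q$. If it is large, the second
shows that $Q$ is too big to destabilize, in {\em every} degree beyond
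a fixed one. So one degree $p$ serves to test all $Q$.

Several features of this argument are inherited. The projection to
projective space, and the description of a torsion-free quotient as the
image of a matrix of bounded degree, come from the proof of
Grothendieck's lemma, where a determinant plays the role of $f$.
Comparing the sections of all subsheaves in one degree goes back to
Gieseker~\cite{gieseker} and Maruyama~\cite{maruyama}. The division of
subsheaves into a bounded family and a remainder with few sections is
that of~\cite{simpson} and \cite{HL}, Theorem~4.4.1. The use of a second
degree $q\gg p$ to detect multiplicities is Simpson's. The integrality
gap which we exploit for this also occurs in recent work of Mondal
(\cite{mondal}, Lemma~2.1), who takes the underlying inequality
from~\cite{AK}. What we believe to be new is that the second inclusion
above makes the Le~Potier--Simpson estimate unnecessary.

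We obtain slightly more than the statement above. The field may have any
characteristic, and the bounds on $p$ and $q$ depend only on $\alpha$ and
on the regularity of the sheaves in $\UU$, not on $Y$. Boundedness is a
hypothesis, as it is in~\cite{BCHR}; we do not reprove that the family
of all semi-stable sheaves with Hilbert polynomial $\alpha$ is bounded.

In Section~1 we prove the statement about torsion-free modules.
Section~2 recalls the two notions of stability. In Section~3 we compare
them and prove the theorem.

\subsubsection*{Notation and Conventions}

The ground field $k$ is algebraically closed. (Over another field, both
notions of stability are to be tested over an algebraic closure.) All
sheaves are coherent, and $h(\F,t)$ is the Hilbert polynomial of $\F$.

The symbol $\pleq$ stands for $<$ in statements about stability and for
$\leq$ in statements about semi-stability. The phrase `for
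$q\gg p\gg0$' means: there is a $p_0$, and for each $p\geq p_0$ a $q_0$,
such that the assertion holds for all $q\geq q_0$. The {\em sign} of a
number is one of $+$, $0$, $-$.

\section{Hilbert functions of torsion-free modules}\label{hilbert}

Fix $d\geq0$. Let $R=k[x_0,\ldots,x_d]$ with the standard grading, and
put $b(t)=\dim R_t$. The function $b$ is non-decreasing on $\zz$, and
for $t\geq0$ it is a polynomial with leading term $t^d/d!$. Modules are
graded and finitely generated, and homomorphisms preserve degrees.

\subsection{Clearing denominators}

\begin{lem}\label{denominator}
Let $Q$ be a torsion-free $R$-module of rank $s$, generated by $n\geq1$
elements of degree $0$. There is an integer $e\geq0$ such that
\begin{items}
\item $Q$ embeds into $R(e)^s$,
\item $\dim Q_t\geq s\,b(t)+\frac1n\big(b(t)-b(t-e)\big)$, for all $t$.
\end{items}
If $d=0$, we can take $e=0$.
\end{lem}
\begin{pf}
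Number the generators $u_1,\ldots,u_n$ so that $u_1,\ldots,u_s$ form a
basis of $Q$ over the fraction field of $R$. They span a free submodule
$R^s\subset Q$. Let $f\in R$ be the least common denominator of the
coordinates of all the $u_i$ in this basis; it exists because $R$ is
factorial. Then $(f)$ is the annihilator of the graded module $Q/R^s$,
so $f$ is homogeneous. Let $e$ be its degree.

Multiplication by $f$ embeds $Q$ into $R(e)^s$, which is~(i). The map
$g\mapsto(gu_1,\ldots,gu_n)$ embeds $R/(f)$ into $(Q/R^s)^n$. Hence
$n\dim(Q/R^s)_t\geq b(t)-b(t-e)$, which is~(ii).

If $d=0$, then $Q$ is free on any basis of $Q_0$, so $f=1$.
\end{pf}

\subsection{Uniformity}

The next lemma is a standard consequence of generic freeness
(\cite{eisenbud}, Theorem~14.4): if $B$ is a noetherian domain, then a
finitely generated module over a finitely generated $B$-algebra becomes
free over $B$ after inverting one non-zero element of $B$.

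\begin{lem}\label{finite}
Fix $n$, $s$ and $e$. As the field $k$ and the homomorphism
$\phi:R^n\to R(e)^s$ vary, the modules $\ker\phi$ have only finitely many
Hilbert functions, and are generated in degrees below a common bound.
\end{lem}
\begin{pf}
The $\phi$ are the $k$-points of an affine space over $\zz$. By
noetherian induction, it suffices to prove the claim for the points of
some non-empty open subscheme $\spec B$ of a given integral closed
subscheme. Put $P=B[x_0,\ldots,x_d]$, and let $\Phi$ be the universal
homomorphism. After shrinking $\spec B$, we may assume that
$\coker\Phi$ is free over $B$. Then
$$0\longrightarrow\ker\Phi\longrightarrow P^n
\stackrel{\Phi}{\longrightarrow}P(e)^s\longrightarrow\coker\Phi
\longrightarrow0$$
splits over $B$. So each $(\ker\Phi)_t$ is a projective $B$-module of
finite rank, and $\ker\phi=\ker\Phi\otimes_Bk$ at every $k$-point $\phi$
of $\spec B$. Therefore all these kernels have the same Hilbert
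function, and a finite set of homogeneous generators of $\ker\Phi$
generates each of them.
\end{pf}

\begin{prop}\label{sign}
Fix $n\geq1$ and a polynomial $\gamma\in\qq[t]$ with leading term
$t^d/d!$. There is an integer $t_0\geq0$, depending only on $n$ and
$\gamma$, with the following property. If $Q=R^n/K$ is torsion-free of
rank $s$, then
$$\dim Q_t-s\,\gamma(t)$$
has the same sign for all $t\geq t_0$. If this sign is $0$, then $K$ is
generated in degrees $\leq t_0$.
\end{prop}
\begin{pf}
Suppose that $d\geq1$. For large $t$, the difference $b(t)-b(t-c)$ is a
polynomial with leading term $c\,t^{d-1}/(d-1)!$, whereas
$\gamma(t)-b(t)$ is a polynomial of degree at most $d-1$. So we can fix
integers $c\geq1$ and $t_1$ such that
$$b(t)-b(t-c)>n^2\,|\gamma(t)-b(t)|\qquad\text{for all $t\geq t_1$}\,.$$
If $d=0$, put $c=1$ and $t_1=0$. Given $Q$, take $e$ as in
Lemma~\ref{denominator}, and note that $s\leq n$.

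If $e\geq c$, then $d\geq1$, and Lemma~\ref{denominator}~(ii) gives
$$\dim Q_t>s\,b(t)+n\,|\gamma(t)-b(t)|\geq s\,\gamma(t)
\qquad\text{for all $t\geq t_1$}\,.$$
So the sign is $+$ from $t_1$ on.

If $e<c$, then $K$ is the kernel of a homomorphism $R^n\to R(e)^s$, by
Lemma~\ref{denominator}~(i), and there are finitely many such pairs
$(s,e)$. By Lemma~\ref{finite}, these $K$ are generated in bounded
degree, and only finitely many functions $\dim Q_t-s\,\gamma(t)$ occur.
Each of these functions is eventually a polynomial, so its sign is
eventually constant. Any sufficiently large $t_0\geq t_1$ will
therefore do.
\end{pf}

\begin{ex}
Let $d=1$, and let $Q$ be the ideal $(x_0^e,x_1^e)$, shifted so as to be
generated in degree $0$. Then $\dim Q_t=t+1+\min(e,t+1)$, for $t\geq0$.
So the degree from which the Hilbert function of $Q$ is a polynomial is
not bounded in terms of $n=2$. It is only the sign in
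Proposition~\ref{sign} which settles down uniformly.
\end{ex}

\section{Stability}\label{stability}

From now on, $Y$ and $A$ are as in the introduction, and $\m=A_{>0}$. Let
$\F\neq0$ be a sheaf on $Y$ with Hilbert polynomial
$$\alpha(t)=r\,\frac{t^d}{d!}+\text{lower order terms}\,,\qquad r>0\,.$$

\subsection{Sheaves}

\begin{defn}\label{sheaf-stable}
The sheaf $\F$ is {\em (semi)-stable} if every subsheaf
$0\neq\F'\subsetneq\F$ satisfies
$$\frac{h(\F',t)}{\alpha(t)}\pleq\frac{r'}{r}\qquad\text{for $t\gg0$}\,,$$
where $r'$ is the coefficient of $t^d/d!$ in $h(\F',t)$.
\end{defn}

A non-zero subsheaf with $r'=0$ violates this inequality, so the
definition includes purity and is that of Simpson~\cite{simpson}. The
rational function $h(\F',t)/\alpha(t)$ tends to $r'/r$, and is constant
or eventually strictly monotone. Hence the inequality is equivalent to
$h(\F',p)/\alpha(p)\pleq h(\F',q)/\alpha(q)$ for $q\gg p\gg0$, which is
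the form used in~\cite{BCHR}.

\subsection{Modules}

Let $p<q$, and let $V=\bigoplus_{t=p}^qV_t$ be a graded vector space with
$\dim V_t=\alpha(t)>0$. A graded $A$-module structure on $V$ gives a point
of $\Hom_{\rm gr}(\m,\End V)$. This is the representation space of the
quiver with vertices $p,\ldots,q$ and $\dim A_{j-i}$ arrows from $i$ to
$j$, for $i<j$. The subrepresentations are the graded subspaces
preserved by $\m$, which we call {\em submodules}.

The group $\prod_tGL(V_t)/k^\ast$ acts on this space. Following
\cite{BCHR}, Definition~2.5, we call a module {\em GIT-(semi)-stable} if
it is (semi)-stable for the linearization given by the character
$$g\longmapsto\det(g_p)^{-\alpha(q)}\det(g_q)^{\alpha(p)}\,.$$

King's criterion (\cite{king}, Proposition~3.1) says that a quiver
representation $V$ is (semi)-stable for a character
$\prod_t\det(g_t)^{\theta_t}$ with $\sum_t\theta_t\dim V_t=0$ if and only
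if $\sum_t\theta_t\dim W_t\pgeq0$ for all subrepresentations
$0\neq W\subsetneq V$. In our case it reads as follows.

\begin{prop}[King]\label{king}
The module $V$ is GIT-(semi)-stable if and only if every submodule
$0\neq W\subsetneq V$ satisfies
$$\frac{\dim W_p}{\alpha(p)}\pleq\frac{\dim W_q}{\alpha(q)}\,.$$
\end{prop}

\section{Comparison of the two notions}

Recall that $\F$ is {\em $m$-regular} if $H^i\big(Y,\F(m-i)\big)=0$ for
all $i>0$. The members of a bounded family are $m$-regular for a common
$m$ (\cite{HL}, Lemma~1.7.6). Replacing $\F$ by $\F(m)$ merely shifts
$\alpha$ and the interval $[p,q]$. So we assume in the next two
subsections that $\F$ is $0$-regular, and we put
$$M=\bigoplus_{t\geq0}\Gamma\big(Y,\F(t)\big)\,.$$

\subsection{Noether normalization}

The support $Z$ of $\F$, with the scheme structure given by the
annihilator, has dimension $d$. Choose $x_0,\ldots,x_d\in A_1$ with no
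common zero on $Z$. They define a finite morphism $\pi:Z\to\pp^d$, and
make $M$ a module over $R=k[x_0,\ldots,x_d]$. Since $(\pi_\ast\F)(t)$ and
$\F(t)$ have the same cohomology, $\pi_\ast\F$ is $0$-regular. By
Mumford's lemma (\cite{HL}, Lemma~1.7.2), the non-negative twists of a
$0$-regular sheaf on $\pp^d$ have no higher cohomology, and their
sections are generated over $R$ by those in degree $0$. Thus
$$\dim M_t=\alpha(t)\quad\text{for $t\geq0$}\,,\qquad
R^{\alpha(0)}\twoheadrightarrow M\,,\qquad\rk M=r\,.$$
Here and below, ranks are taken over $R$. In particular, $\alpha(t)>0$ for
$t\geq0$.

For a graded subspace $W\subset M$ and a graded $R$-submodule
$N\subset M$, put
$$w_t(W)=\frac{\dim W_t}{\alpha(t)}\,,\qquad
w_\infty(N)=\lim_{t\to\infty}w_t(N)=\frac{\rk N}{r}\,.$$
If $A_1N\subset N$, then $N$ is a module over $\Sym A_1$. It therefore
defines a subsheaf $\widetilde N\subset\F$, with
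$h(\widetilde N,t)=\dim N_t$ for $t\gg0$. For this subsheaf, the
inequality of Definition~\ref{sheaf-stable} reads
$w_t(N)\pleq w_\infty(N)$ for $t\gg0$. The inequality of
Proposition~\ref{king} reads $w_p(W)\pleq w_q(W)$.

We call $N$ {\em saturated} if $M/N$ is torsion-free over $R$. The {\em
saturation} $\overline N$ of $N$ is the preimage in $M$ of the torsion
submodule of $M/N$. It is graded, saturated, and of the same rank as $N$.
Two nested saturated submodules of equal rank coincide. Since $A$ is
commutative, for $a\in A$ we have
\begin{equation}\label{sat}
aN\subset N'\quad\Longrightarrow\quad a\overline N\subset\overline{N'}\,.
\end{equation}

\begin{cor}\label{pzero}
There is an integer $p_0\geq0$, depending only on $\alpha$, such that for
every saturated $N\subset M$ the sign of $w_\infty(N)-w_t(N)$ is the same
for all $t\geq p_0$. If this sign is $0$, then $N$ is generated over $R$
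in degrees $\leq p_0$.
\end{cor}
\begin{pf}
Apply Proposition~\ref{sign} with $n=\alpha(0)$, $\gamma=\alpha/r$ and
$Q=M/N$. Then $s=r-\rk N$, so that
$\dim Q_t-s\,\gamma(t)=\alpha(t)\big(w_\infty(N)-w_t(N)\big)$, and $N$ is
the image of $K$ in $M$.
\end{pf}

\subsection{Submodules of the truncation}

\begin{lem}\label{envelope}
Let $p\geq0$ and $q>p+r$, and let $W\subset\Gamma_{[p,q]}\F$ be a
submodule. There is a saturated $N\subset M$ such that
$$A_1N\subset N\,,\qquad W_p\subset N_p\,,\qquad
\dim W_q\geq\rk N\cdot b(q-p-r)\,.$$
\end{lem}
\begin{pf}
Let $N^t=\overline{RW_t}$. As $x_0W_t\subset W_{t+1}$, we have a chain
$N^p\subset\ldots\subset N^{p+r+1}$ of $r+2$ saturated submodules. Their
ranks lie between $0$ and $r$, so $N^t=N^{t+1}$ for some $t\leq p+r$. Take
this module for $N$. It contains $W_p$. From $A_1W_t\subset W_{t+1}$
and~(\ref{sat}) we get $A_1N\subset N$. Finally, $W_t$ contains $\rk N$
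elements which are independent over $R$, and so
$\dim W_q\geq\rk N\cdot b(q-t)\geq\rk N\cdot b(q-p-r)$.
\end{pf}

\subsection{Stable sheaves}

The theorem of the introduction is a special case of the following.

\begin{thm}\label{main}
Fix $\alpha\neq0$ and $m$. For $q\gg p\gg0$, with bounds depending only
on $\alpha$ and $m$, an $m$-regular sheaf $\F$ with Hilbert polynomial
$\alpha$ is (semi)-stable if and only if $\Gamma_{[p,q]}\F$ is
GIT-(semi)-stable.
\end{thm}
\begin{pf}
We may assume that $m=0$. Take any $p\geq p_0$, with $p_0$ as in
Corollary~\ref{pzero}, and put $\epsilon=1/\big(r\,\alpha(p)\big)$. All
the numbers $w_p(W)$ and $w_\infty(N)$ are integer multiples of
$\epsilon$. Take $q>p+r$ so large that
\begin{equation}\label{qlarge}
\frac{j\,b(q-p-r)}{\alpha(q)}>\frac jr-\epsilon
\qquad\text{for $j=0,\ldots,r$}\,.
\end{equation}
This holds for all large $q$, as the left hand side tends to $j/r$.

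\medskip

{\em From sheaves to modules.} Suppose that $\F$ is semi-stable. Let
$0\neq W\subsetneq\Gamma_{[p,q]}\F$ be a submodule, and take $N$ as in
Lemma~\ref{envelope}. Semi-stability, applied to $\widetilde N$, gives
$w_t(N)\leq w_\infty(N)$ for $t\gg0$. By Corollary~\ref{pzero}, the same
is true for $t=p$, so
$$w_p(W)\leq w_p(N)\leq w_\infty(N)\,.$$
If $w_p(W)<w_\infty(N)$, then Lemma~\ref{envelope} and~(\ref{qlarge}) give
$$w_p(W)\leq w_\infty(N)-\epsilon<w_q(W)\,.$$
Otherwise, $W_p=N_p$ and $w_p(N)=w_\infty(N)$. By Corollary~\ref{pzero},
we then have $w_t(N)=w_\infty(N)$ for all $t\geq p$, and
$N_t=R_{t-p}N_p\subset W_t$ for $p\leq t\leq q$. Hence
$$w_p(W)=w_q(N)\leq w_q(W)\,.$$
So $\Gamma_{[p,q]}\F$ is GIT-semi-stable.

If $\F$ is stable, the second case can occur only with
$\widetilde N=\F$ or $\widetilde N=0$. If $\widetilde N=\F$, then
$w_t(N)=1$ for all $t\geq p$, so $W=\Gamma_{[p,q]}\F$, which we have
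excluded. If $\widetilde N=0$, then $N_t=0$ for all $t\geq p$. As $M/N$ is
torsion-free, multiplication by $x_0$ is injective on $M_{\geq p}$, so
$W\neq0$ implies $w_q(W)>0=w_p(W)$. Thus the inequality is strict in all
cases, and $\Gamma_{[p,q]}\F$ is GIT-stable.

\medskip

{\em From modules to sheaves.} Suppose that $\Gamma_{[p,q]}\F$ is
GIT-semi-stable, and let $0\neq\F'\subsetneq\F$. Let $N$ be the saturation
of $\bigoplus_{t\geq0}\Gamma\big(Y,\F'(t)\big)$ in $M$, so that
$w_\infty(N)=r'/r$. By~(\ref{sat}), the truncation
$W=\bigoplus_{t=p}^qN_t$ is a submodule of $\Gamma_{[p,q]}\F$, and so
$w_p(N)\leq w_q(N)$.

The module $M/N$ is generated in degree $0$, so it contains $r-\rk N$
independent elements of degree $0$. By~(\ref{qlarge}),
$$1-w_q(N)\geq\frac{(r-\rk N)\,b(q)}{\alpha(q)}
>1-w_\infty(N)-\epsilon\,.$$
Therefore $w_p(N)\leq w_q(N)<w_\infty(N)+\epsilon$, which forces
$w_p(N)\leq w_\infty(N)$. Now Corollary~\ref{pzero} gives
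$$\frac{h(\F',t)}{\alpha(t)}\leq w_t(N)\leq w_\infty(N)=\frac{r'}r
\qquad\text{for $t\gg0$}\,.$$
So $\F$ is semi-stable.

If $\F$ is not stable, we can choose $\F'$ with
$h(\F',t)=\frac{r'}r\alpha(t)$. Then $0<r'<r$, because $\F'$ and $\F/\F'$
are non-zero. Equality holds in the last display, so
$w_p(W)=w_q(W)=r'/r$, by Corollary~\ref{pzero}. Thus $W$ is a non-zero
proper submodule which shows that $\Gamma_{[p,q]}\F$ is not GIT-stable.
\end{pf}

\end{document}
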